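# Factorization of Hardy's inequality and of Banach ideal spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rearrangement invariant spaces in which Hardy's inequality factorizes in the sense of Bennett. Factorization holds in Lorentz spaces with a non-increasing variable exponent and a suitable fundamental function. Conversely, it forces the space to be of this form, up to a factor exponential in the iterated logarithm of the number of dyadic blocks involved. This factor cannot be removed in general. It disappears for Orlicz–Lorentz spaces, where we obtain an exact characterization. In particular, the general factorization anticipated by Kiwerski and Tomaszewski fails, and Bennett's two basic factorizations together characterize $L_p$. We also compute the best constant in $Y=X\odot M(X,Y)$ for arbitrary Banach ideal spaces with the Fatou property, and show that disjoint functions determine it up to a sharp logarithmic loss.

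## 1. Introduction

### 1.1. Motivation and goal

For Banach ideal spaces $X$ and $Y$, let $M(X,Y)$ be the space of pointwise multipliers and $X\odot Y$ the space of pointwise products. We say that $Y$ **factorizes through** $X$ if
$$Y=X\odot M(X,Y).\tag{1.1}$$
Lozanovskiĭ [Loz69] proved this for $Y=L_1$. Criteria are also known when one of the spaces is $L_p$ [Sch10], and for pairs of Lorentz [CS17], Orlicz [LT17] and Calderón–Lozanovskiĭ spaces [KT24b]. See [KLM14] for the background.

Let $\mathscr Hf(t)=\frac1t\int_0^t|f|$, and let $\mathscr CX$ be the **Cesàro space** with the norm $\|\mathscr Hf\|_X$. Hardy's inequality is the inclusion $X\hookrightarrow\mathscr CX$. We say that it **factorizes** if
$$\mathscr CX=X\odot M(X,\mathscr CX).\tag{1.2}$$
Bennett [Be96] discovered (1.2) for $\ell_p$. It was extended to $L_p$ in [AM09] and to weighted $L_p$ in [BMM18].

Kiwerski and Tomaszewski [KT24a] carried Grosse-Erdmann's blocking technique [GE98] over to rearrangement invariant (r.i.) spaces. Their first open problem [KT24a, Section 8.1] proposes (1.2) for every r.i. space with the Fatou property and non-trivial Boyd indices, and they verify it for the Lorentz spaces $\Lambda_\varphi$.

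**Question.** *In which r.i. spaces does Hardy's inequality factorize? More generally, which pairs satisfy (1.1)?*

### 1.2. Results

Let $X$ be a r.i. space on $(0,\infty)$ with the Fatou property. For $j\in\mathbb Z$ put
$$\Delta_j=[2^j,2^{j+1}),\qquad \varphi_j=\|\chi_{\Delta_j}\|_X,\qquad e_j=\chi_{\Delta_j}/\varphi_j.$$
The **normalized discretization** of $X$ is the sequence space $E$ with $\|a\|_E=\|\sum a_je_j\|_X$. Since $\|f\|_X\approx\|(\varphi_jf^\star(2^j))_j\|_E$, the pair $(\varphi,E)$ determines $X$.

For $\theta\colon\mathbb Z\to[0,1]$, let $\|\cdot\|_\theta$ be the Nakano norm with exponents $1/\theta_j$. We call $X$ a **monotone Lorentz–Nakano space** if, for some non-decreasing $\theta$,
$$\|a\|_E\approx\|a\|_\theta,\tag{L1}$$
$$\varphi_j\le C\,2^{(j-i)\theta_j}\varphi_i\qquad(i\le j).\tag{L2}$$
Finally, $\log^*n$ is the number of applications of $\log_2$ needed to bring $n$ down to at most $1$.

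**Synopsis 1. Hardy's inequality** (Theorems 3.5, 3.6, 4.1 and 4.5). *Suppose that $\mathscr H$ is bounded on $X$.*

- *Every monotone Lorentz–Nakano space satisfies (1.2).*
- *If (1.2) holds, there is a non-decreasing $\theta$ satisfying (L2) such that*
$$C^{-1-\log^*n}\|a\|_\theta\le\|a\|_E\le C^{1+\log^*n}\|a\|_\theta\qquad\text{whenever }\#\operatorname{supp}a\le n.\tag{1.3}$$
- *If $E$ is a Musielak–Orlicz space, then (1.2) holds if, and only if, $X$ is a monotone Lorentz–Nakano space.*
- *In general, exponential growth in $\log^*n$ does occur in (1.3).*

**Synopsis 2. Classical spaces** (Corollaries 4.2 and 4.3). *For $1<p<\infty$, Hardy's inequality factorizes in $L_{p,q}$ if, and only if, $q\le p$. It factorizes in both $X$ and its Köthe dual $X^\times$ only when $X=L_p$.*

**Synopsis 3. Arbitrary pairs** (Theorems 5.1 and 5.2). *For spaces with the Fatou property, (1.1) is equivalent to an inequality between the entropies of $X$ and $Y$, with the same constant. On $n$ atoms, testing (1.1) only on disjoint families loses a factor of order at most $\log n$, and this order is attained.*

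### 1.3. Overview of the key ideas

The starting observation is that (1.2) forces disjoint vectors in $E$ to dominate all disjoint functions with smaller supports. This produces a monotone exponent. A monotone exponent is almost constant on most intervals, and on these intervals $E$ is an $\ell_p$ space. A vector with $n$ coordinates can therefore be replaced, at a constant cost, by one with $O(\log^2n)$ coordinates. Iteration gives (1.3).

Several tools come from earlier work. The discretization is Kalton's [Kal93]. Domination between disjoint families appears in [CK98] and [CNS03]. Lemma 3.4 is a local form of Zippin's argument [LT, I, Theorem 2.a.9]. Lorentz spaces with variable exponent were considered in [EKS08].

The entropy of an ideal space goes back to Gillespie [Gil81], and its calculus to Kalton [Kal92]. Theorem 5.1 is a short minimax argument within that calculus. Theorem 5.2 rests on an information-theoretic lemma of Li and El Gamal [LEG18].

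## 2. Toolbox

### 2.1. Notation

All spaces have the Fatou property. Equality of spaces includes equivalence of (quasi-)norms. In Sections 2–4, $X$ is r.i. on $(0,\infty)$, and we identify $a\in E$ with $\sum a_je_j$. The indicator sequence of $F\subset\mathbb Z$ is $1_F$.

### 2.2. Nakano spaces

With the convention $0^0=1$, the Nakano norm is
$$\|a\|_\theta=\inf\Big\{\lambda:\ |a_j|\le\lambda\nu_j^{\theta_j}\text{ for some }\nu_j\ge0\text{ with }\textstyle\sum\nu_j\le1\Big\}.$$

**Lemma 2.1 (Perturbation of exponents).** *Suppose that $0<\eta_j\le1$, $\sum_{j\in F}\eta_j\le C$ and $\eta_j^{|\theta_j-\theta'_j|}\ge1/C$ for $j\in F$. Then $\|a\|_\theta\approx\|a\|_{\theta'}$ for $a$ supported in $F$, with constants depending only on $C$.*

*Proof.* We have $\nu_j^{\theta_j}\le\max\{2,C\}(\nu_j+\eta_j)^{\theta'_j}$, and the roles of $\theta$ and $\theta'$ are symmetric. ∎

### 2.3. Factorization in the block form

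If $\mathscr H$ is bounded on $X$, then [KT24a, Section 4.4]
$$\|f\|_{\mathscr CX}\approx\Big\|\Big(2^{-j}\varphi_j\int_{\Delta_j}|f|\Big)_j\Big\|_E.$$
Write $|f|=\sum a_j2^j\varphi_j^{-1}u_j$, where $u_j$ is a probability density on $\Delta_j$. In a factorization $f=xz$ we may take $x>0$. Hence (1.2) is equivalent to the following property.

**(F)** *There is $K\ge1$ such that, for every non-zero $a\ge0$ in $E$ and all probability densities $u_j$ on $\Delta_j$, some $x>0$ satisfies*
$$\|x\|_X\le K\|a\|_E\quad\text{and}\quad\Big\|\Big(a_j\int u_j\frac{|g|}x\Big)_j\Big\|_E\le\|g\|_X\quad\text{for all }g\in X.$$

We work with (F), which makes sense even if $\mathscr H$ is unbounded.

## 3. Rigidity via the blocking technique

Throughout this section $X$ has (F). Up to and including Theorem 3.5, all constants depend only on $K$.

### 3.1. Domination

**Lemma 3.1 (Domination).** *Let $g_1,\dots,g_n\in E$ be non-zero, with disjoint finite supports in $\mathbb Z$. Let $f_1,\dots,f_n\in X$ be disjoint. Suppose that $\|f_i\|_X\le\|g_i\|_E$ and that the support of $f_i$ has measure at most $2^{\min\operatorname{supp}g_i}$. Then*
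$$\Big\|\sum f_i\Big\|_X\le K\Big\|\sum g_i\Big\|_E.$$

*Proof.* We may assume that everything is non-negative and that the $f_i$ are simple. Fix a simple $h\ge0$, supported in $\bigcup\operatorname{supp}f_i$, with $\|h\|_{X^\times}\le1$. Put $m_i=\int f_ih$ and discard the indices with $m_i=0$.

Choose functionals $b_i\ge0$ of norm one, supported in $\operatorname{supp}g_i$, with $\langle g_i,b_i\rangle=\|g_i\|_E$. Split $\operatorname{supp}f_i$ into sets $A_j$, $j\in\operatorname{supp}g_i$, such that
$$\int_{A_j}f_ih=m_i\,g_i(j)b_i(j)/\|g_i\|_E.$$
Since $|A_j|\le2^j$, we may rearrange the $f_i$ and $h$ simultaneously so that $A_j\subset\Delta_j$. Let $u_j$ be the normalization of $f_ih\chi_{A_j}$ when this function is non-zero, and choose the remaining $u_j$ arbitrarily.

Apply (F) to $a=\sum g_i$. Taking $g=f_i$ and pairing with $b_i$ gives
$$\frac{\|g_i\|_E}{m_i}\int\frac{f_i^2h}x\le\|f_i\|_X\le\|g_i\|_E.$$
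By the Cauchy–Schwarz inequality, $m_i^2\le m_i\int_{\operatorname{supp}f_i}xh$. Thus $\sum m_i\le\|x\|_X\le K\|a\|_E$. Now take the supremum over $h$. ∎

**Lemma 3.2 (Collapsing blocks).** *Let $I_1<\dots<I_n$ be finite intervals in $\mathbb Z$. If $g_k$ is supported in $I_k$ and $j_k\in I_k$, then*
$$\Big\|\sum g_k\Big\|_E\approx\Big\|\sum\|g_k\|_E\,e_{j_k}\Big\|_E.$$

*Proof.* Write $I_k=[s_k,t_k)$ and $a_k=\|g_k\|_E$, and assume that $\max a_k=1$. Lemma 3.1 gives
$$K^{-1}\Big\|\sum a_ke_{s_k}\Big\|_E\le\Big\|\sum g_k\Big\|_E\le K\Big\|\sum a_ke_{t_k}\Big\|_E.$$
The same bounds hold for $\sum a_ke_{j_k}$, so it suffices to compare the two ends.

From each non-empty set $\{k:2^{-l-1}<a_k\le2^{-l}\}$ remove the largest index. The removed coefficients add up to at most $2$. Every remaining $k$ has a successor $k^+$ in its set, with $t_k\le s_{k^+}$ and $a_k\le2a_{k^+}$. The map $k\mapsto k^+$ is injective, so Lemma 3.1 yields
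$$\Big\|\sum a_ke_{t_k}\Big\|_E\le(2+2K)\Big\|\sum a_ke_{s_k}\Big\|_E.\qquad∎$$

### 3.2. The exponent

**Lemma 3.3.** *There is a non-decreasing $\theta\colon\mathbb Z\to[0,1]$ satisfying (L2) such that every $k$-element set $F\subset[c,c')$ obeys*
$$k^{\theta_c}/(4K)\le\|1_F\|_E\le Kk^{\theta_{c'}}.\tag{3.1}$$

*Proof.* Fix $c\in\mathbb Z$. Let $U(k)$ be the supremum of $\|f_1+\dots+f_k\|_X$ over disjoint functions of norm at most one supported in $(0,2^c)$. Let $L(k)$ be the infimum of $\|g_1+\dots+g_k\|_E$ over disjoint, finitely supported vectors of norm at least one supported in $[c,\infty)$. Both functions are non-decreasing, and
$$U(kl)\le U(k)U(l),\qquad L(kl)\ge L(k)L(l),\qquad U(k)\le KL(k).$$
The last inequality is Lemma 3.1.

Let $\theta_c$ be the least $\tau\in[0,1]$ with $U(k)\le Kk^\tau$ for all $k$. It is non-decreasing in $c$, and the upper bound in (3.1) follows. Cutting $(0,2^j)$ into $2^{j-i}$ equal pieces gives (L2).

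The lower bound is trivial if $\theta_c=0$. Otherwise take $0\le\tau<\theta_c$, and let $k\ge2$ be the least integer with $U(k)>Kk^\tau$. Then $L(k)\ge k^\tau$. For $2\le m\le k$, minimality gives
$$Kk^\tau<U(m)U(\lceil k/m\rceil)\le U(m)K(2k/m)^\tau.$$
Hence $L(m)\ge m^\tau/(2K)$, and this also holds for $m=1$. If $k^s\le l<k^{s+1}$, we get
$$L(l)\ge L(k)^sL(\lfloor l/k^s\rfloor)\ge l^\tau/(4K).$$
Let $\tau\uparrow\theta_c$. ∎

We keep this $\theta$ for the rest of the section.

**Lemma 3.4 (Local $\ell_p$ structure).** *Let $a$ be supported on at most $m$ points of $[s,t)$. Suppose that $\theta_{t+2m}-\theta_{s-2m}\le6/\log_2(2m)$. Then $\|a\|_E\approx\|a\|_{\ell_{1/\tau}}$, where $\tau=\theta_i$ for any $i\in[s,t)$.*

*Proof.* By (3.1), $\|1_F\|_E\approx(\#F)^\tau$ for non-empty $F\subset[s-2m,t+2m)$ with $\#F\le2m$.

Assume that $a\ge0$ and $\|a\|_{\ell_{1/\tau}}=1$, and write $a_j\le\nu_j^\tau$ with $\sum\nu_j\le1$. For $j\in\operatorname{supp}a$, choose disjoint sets $F_j\subset[t,t+2m)$ with $\lfloor m\nu_j\rfloor+1$ elements. Then $a_j\le Cm^{-\tau}\|1_{F_j}\|_E$. By Lemma 3.1,
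$$\|a\|_E\le Cm^{-\tau}\|1_{\bigcup F_j}\|_E\le C.$$

For the reverse estimate we may assume that $\tau>0$ and $a_j=\nu_j^\tau$. The indices with $\nu_j\ge1/(2m)$ carry at least half of the mass of $\nu$. For these indices choose disjoint sets $F_j\subset[s-2m,s)$ with $\lfloor2m\nu_j\rfloor$ elements. Their union has between $m/2$ and $2m$ elements, and $m^{-\tau}\|1_{F_j}\|_E\le Ca_j$. Lemma 3.1 now gives $1\le C\|a\|_E$. ∎

### 3.3. The structure theorems

For a dyadic interval of integers $I=[k2^s,(k+1)2^s)$, put $I^+=[(k-2)2^s,(k+3)2^s]$. Call $I$ **regular** if either $s=0$, or $0\notin I^+$ and $\theta$ increases by at most $1/s$ on $I^+$. The maximal regular intervals form a partition $\mathcal W$ of $\mathbb Z$.

The total increase of $\theta$ is at most one, so only $O(s)$ dyadic intervals of length $2^s$ fail to be regular. The parent of a member of $\mathcal W$ is not regular. Therefore
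$$\#\{I\in\mathcal W:\#I=2^s\}\le C(s+1),\qquad\sum_{I\in\mathcal W}\frac1{\#I}\le C.\tag{3.2}$$
Lemma 3.4 applies to each $I\in\mathcal W$ with $m=\#I$.

**Theorem 3.5 (Rigidity).** *Property (F) implies (L2) and (1.3).*

*Proof.* Let $d(n)\le n$ be the least $d$ such that $d^{-1}\|a\|_\theta\le\|a\|_E\le d\|a\|_\theta$ whenever $\#\operatorname{supp}a\le n$. Fix such an $a$, with $n\ge2$.

Call $I\in\mathcal W$ short if $\#I<n$, and long otherwise. By (3.2), there are $O(\log^2n)$ short intervals. Merge each maximal run of adjacent long intervals having the same value of $\lfloor\theta_{\min I}\log_2n\rfloor$. There are $O(\log^2n)$ runs, and $\theta$ increases by at most $3/\log_2n$ on the $2n$-neighbourhood of each.

This splits $a$ into $O(\log^2n)$ successive pieces $a^{(k)}$, and Lemma 3.4 applies to each piece. Choose $j_k$ in the corresponding short interval or run, and put
$$\tau_k=\theta_{j_k},\qquad b=\sum_k\|a^{(k)}\|_{\ell_{1/\tau_k}}e_{j_k}.$$
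Let $\bar\theta$ equal $\tau_k$ on the $k$th interval or run. Then
$$\|a\|_E\approx\|b\|_E,\qquad\|b\|_\theta=\|a\|_{\bar\theta}\approx\|a\|_\theta.\tag{3.3}$$
The first equivalence follows from Lemmas 3.2 and 3.4. The second is Lemma 2.1 on $\operatorname{supp}a$, with $\eta_j=(\#I)^{-2}$ on a short interval $I$ and $\eta_j=1/n$ on the runs.

Thus $d(n)\le C\,d(\lceil C\log^2n\rceil)$. Applying this twice gives $d(n)\le C^2d(\lfloor\log_2n\rfloor)$ for large $n$, and (1.3) follows. ∎

**Theorem 3.6 (Exact rigidity).** *If $X$ has (F) and $E$ is a Musielak–Orlicz sequence space, then $X$ is a monotone Lorentz–Nakano space.*

*Proof.* Let $M_j$ be left-continuous Young functions defining $E$, and put $\psi_j(t)=\sup\{s:M_j(s)\le t\}$. The Luxemburg unit ball consists of all $a$ with $|a_j|\le\psi_j(\nu_j)$ and $\sum\nu_j\le1$.

Fix $I\in\mathcal W$ with $\#I\ge4$, and put $\tau=\theta_{\min I}$. By Lemma 3.4, $\|2^{-h\tau}1_F\|_E\approx1$ for every $F\subset I$ with $2^h$ elements. Let $A$ be a large constant, independent of $I$ and $h$.

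Fewer than $2^h$ indices $j\in I$ satisfy $\psi_j(2^{-h})>A2^{-h\tau}$. Otherwise some vector $A2^{-h\tau}1_F$ would have modular at most one. Likewise, fewer than $2^h$ indices satisfy $\psi_j(2^{-h})<A^{-1}2^{-h\tau}$. Otherwise some vector $A^{-1}2^{-h\tau}1_F$ would have modular greater than one.

Summing over $1\le2^h\le\#I/4$ excludes fewer than $\#I$ indices. Any remaining index $j_I$ satisfies, uniformly in $I$,
$$\psi_{j_I}(t)\approx t^\tau\approx t^{\theta_{j_I}}\qquad(4/\#I\le t\le1).$$
By (3.2), the numbers $4/\#I$ are summable, and only finitely many $I\in\mathcal W$ have fewer than four points. In those, choose $j_I$ arbitrarily. Raising $\nu_{j_I}$ to at least $4/\#I$ in the other intervals shows that $\|b\|_E\approx\|b\|_\theta$ for $b$ supported on $\{j_I:I\in\mathcal W\}$.

Finally, (3.3) also holds for the unmerged partition $\mathcal W$ and the points $j_I$, with the same proof. This gives (L1) for finitely supported vectors. The Fatou property extends it to all vectors. ∎

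## 4. Factorization of Hardy's inequality

### 4.1. Constructing the factors

**Theorem 4.1 (Factorization).** *Every monotone Lorentz–Nakano space has (F).*

*Proof.* By homogeneity, assume that $0\le a_j\le\nu_j^{\theta_j}$, where $\nu_j>0$ and $\sum\nu_j\le1$. Put $u=\sum\nu_ju_j$.

**Step 1. The factor.** For almost every $t\in\Delta_j$ there is a largest integer $r(t)\le j$ with $u(t)\le u^\star(2^{r(t)})$. Let
$$A_r=\{t:r(t)=r\},\qquad\rho_r=2^ru^\star(2^r)+2^{-|r|}.$$
Since $A_r\subset\Delta_r\cup\{u>u^\star(2^{r+1})\}$, we have
$$|A_r|\le3\cdot2^r,\qquad u\le2^{-r}\rho_r\text{ on }A_r,\qquad\sum\rho_r\le5.\tag{4.1}$$
Set $x=\sum\rho_r^{\theta_r}\varphi_r^{-1}\chi_{A_r}$. Then $\|x\|_X\le3\|(\rho_r^{\theta_r})_r\|_E\le C$.

**Step 2. A majorant.** Let $g\ge0$ and $\|g\|_X\le1$. We claim that some $\omega\ge0$ with $\int\omega\le C$ satisfies
$$\varphi_rg\le C(2^r\omega)^{\theta_r}\quad\text{on }A_r.\tag{4.2}$$

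By (L1), there are integers $h_i\ge0$ with $\varphi_ig^\star(2^i)\le C2^{-h_i\theta_i}$ and $\sum2^{-h_i}\le2$. Decrease each $h_i$ one unit at a time until
$$h_i(\theta_{i+h_i}-\theta_i)\le1.\tag{4.3}$$
If $h_i$ has been decreased to the value $h$, then $\theta_{i+h+1}-\theta_i>1/(h+1)$. Since $\sum_i(\theta_{i+h+1}-\theta_i)\le h+1$, this happens for at most $(h+1)^2$ indices. So $\sum2^{-h_i}\le C$ still holds.

Put $B_i=\{g^\star(2^{i+1})<g\le g^\star(2^i)\}$ and
$$\omega=\sum_i2^{-i-h_i}(\chi_{A_i}+\chi_{B_i}).$$
As $|B_i|\le2^{i+1}$, we have $\int\omega\le C$. At points of $A_r$ where $g\le g^\star(2^r)$, estimate (4.2) is immediate.

Almost every other point of $A_r$ lies in some $B_i$ with $i<r$. Write $h=h_i$ and $k=\min\{r,i+h\}$. Two applications of (L2) give
$$\varphi_rg\le C2^{(r-k)\theta_r+(k-i)\theta_k-h\theta_i}=C2^{(r-i-h)\theta_r}\,2^{h(\theta_k-\theta_i)}.$$
The equality holds both for $k=r$ and for $k=i+h$. By (4.3) the last factor is at most $2$, which proves (4.2).

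**Step 3. The multiplier.** Let $\kappa=1+2^r\omega/\rho_r$ on $A_r$. By (4.1), $\int u\kappa\le C$. On $A_r\cap\Delta_j$ we have $r\le j$, so $g/x\le C\kappa^{\theta_r}\le C\kappa^{\theta_j}$. Jensen's inequality gives
$$a_j\int u_j\frac gx\le C\Big(\int_{\Delta_j}u\kappa\Big)^{\theta_j}.$$
By (L1), this sequence has norm at most $C$ in $E$. Multiplying $x$ by a constant gives (F). ∎

### 4.2. Classical spaces

Theorem 3.6 covers all Orlicz spaces. It also covers every Orlicz–Lorentz space with non-trivial Boyd indices, defined by a modular $\int M(f^\star)w$.

To see this, put $W(t)=\int_0^tw$. Since $\varphi_j\approx1/M^{-1}(1/W(2^j))$ grows at least geometrically and $M^{-1}$ is concave, so does $W(2^j)$. Let $\widetilde f$ be the least decreasing majorant of $f=\sum c_j\chi_{\Delta_j}\ge0$. Then $\|\widetilde f\|_X\approx\|f\|_X$, because $\widetilde f(t)\le\sum_{k\ge0}f(2^kt)$. Integration over level sets gives
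$$\int M(\widetilde f)w\approx\sum M(c_j)W(2^{j+1}).$$
Hence $E$ is a Musielak–Orlicz space.

**Corollary 4.2.** *Let $1<p<\infty$ and $1\le q\le\infty$. Hardy's inequality factorizes in $L_{p,q}$ if, and only if, $q\le p$. For $1<p<q<\infty$, it factorizes in $L_p\cap L_q$ but not in $L_p+L_q$.*

*Proof.* For $L_{p,q}$ we have $E=\ell_q$. Testing (L1) near $\pm\infty$ shows that a monotone $\theta$ must be identically $1/q$. Then (L2) says that $1/p\le1/q$.

For $L_p\cap L_q$, take $\theta_j=1/q$ for $j<0$ and $\theta_j=1/p$ for $j\ge0$. For $L_p+L_q$, (L1) forces the limits $1/p$ at $-\infty$ and $1/q$ at $+\infty$, contrary to monotonicity. ∎

The positive assertion for $L_{p,q}$ can also be deduced from the convexity results in [Sch10].

Bennett's second factorization is $X=\widetilde X\odot M(\widetilde X,X)$, where $\widetilde X$ has the norm $\|\widetilde f\|_X$. For non-trivial Boyd indices it is equivalent, by duality, to (1.2) for $X^\times$ [KT24a, Section 7.2].

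**Corollary 4.3 (Characterization of $L_p$).** *Let $X$ have non-trivial Boyd indices. Both of Bennett's factorizations hold in $X$ if, and only if, $X=L_p$ for some $1<p<\infty$.*

*Proof.* Sufficiency is contained in Theorem 4.1. For necessity, note that the normalized discretization of $X^\times$ is $E^\times$. Apply Lemma 3.1 to $X$ and to $X^\times$, and use duality. For finite sums with $f_j$ supported in $\Delta_j$, we get
$$\Big\|\sum f_j\Big\|_X\approx\big\|(\|f_j\|_X)_j\big\|_E.$$
Any finite disjoint family with supports of finite measure can be moved into prescribed blocks far to the right. Thus all such normalized families of equal length are uniformly equivalent.

By Zippin's theorem [LT, I, Theorem 2.a.9], a normalized basis equivalent to all its normalized block sequences is equivalent to the basis of some $\ell_p$ or $c_0$. Hence $\|\sum f_i\|_X\approx\|(\|f_i\|_X)_i\|_{\ell_p}$ for all these families, with a fixed $p$. Equal intervals give $\|\chi_{(0,t)}\|_X\approx t^{1/p}$, and simple functions then give $X=L_p$. ∎

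**Remark 4.4 (The unit interval).** The first three assertions of Synopsis 1 also hold, with $j<0$, for r.i. spaces on $(0,1)$ with non-trivial Boyd indices.

Indeed, the block form on $(0,\frac12)$ is unchanged. For $f$ supported in $(\frac12,1)$, put $m_j=\int_{1-\Delta_j}|f|$. On $1-\Delta_j$, the function $\mathscr Hf$ lies between $\sum_{i>j}m_i$ and $2\sum_{i\ge j}m_i$. Summing dilations gives $\|f\|_{\mathscr CX}\approx\|(\varphi_jm_j)_{j\le-2}\|_E$. On either half, therefore, (1.2) amounts to (F) with $j\le-2$.

This is equivalent to (F) for the space on $(0,\infty)$ with the norm $\|f^\star\chi_{(0,1)}\|_X+\|f\|_{L_1}$. The remaining part of its block space is a weighted $L_1$, to which Lozanovskiĭ's theorem applies. Now use Theorems 3.5, 3.6 and 4.1, extending $\theta$ by $1$ in the last of them. ▲

### 4.3. The iterated logarithm is needed

**Theorem 4.5 (Sharpness).** *There is a r.i. space $X$ with both Boyd indices equal to $4$ which satisfies (1.2) and has the following property. If a Musielak–Orlicz norm agrees with $\|\cdot\|_E$ within a factor $d$ on all vectors with at most $n$ non-zero coordinates, then $d\ge c\,(1.1)^{\log^*n}$.*

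*Proof.* **Step 1. The space.** Put $\varepsilon_1=1/8$ and $\delta_m=\varepsilon_{m+1}=2^{-1/\varepsilon_m}$. Then $\sum_{k\ge m}\varepsilon_k\le2\varepsilon_m$ and $\prod\varepsilon_m^{-\varepsilon_m}<\infty$.

Let $\theta_j=1/2$ for $j\le0$. Divide the positive integers into consecutive intervals $R_l$, $l\ge1$, of lengths $N_l^2$, where $N_l=\delta_l/\delta_{2l}$. On $R_l$, let $\theta$ run increasingly through the values
$$\tfrac12+\sum_{m<l}\delta_m+k\delta_{2l},\qquad0\le k<N_l,$$
taking each of them $N_l$ times. Thus $\frac12\le\theta\le\frac34$. Put $q_m(j)=\lfloor\theta_j/\delta_m\rfloor$.

Let the unit ball of $G$ consist of all $a$ with
$$|a_j|\le\nu_j^{\theta_j}\prod_m\mu_m(q_m(j))^{\varepsilon_m}.\tag{4.4}$$
Here $\nu$ and $\mu_m$ are non-negative vectors of mass at most one, on $\mathbb Z$ and on $\{0,\dots,\delta_m^{-1}-1\}$ respectively. We extend $\mu_m$ by zero.

The exponents in (4.4) add up to at most one, so this ball is convex. For the same reason, allowing all masses to be at most $C\ge1$ gives vectors of norm at most $C$. The ball is closed under coordinatewise limits, by compactness and upper semicontinuity of the product. Hence $G$ is a Banach sequence space with the Fatou property.

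The shift by $k$ has norm at most $C(1+|k|)$ on $G$. To see this, replace $\nu_j$ by $\nu_{j-k}+v_j$, where $v_j=|\theta_j-\theta_{j-k}|$, and use $\sum v_j\le|k|$ and $v_j^{-v_j}\le2$. Replace each value of $\mu_m$ by the sum over the non-empty level sets of $q_m$ that are at most $|k|$ places away.

Define $\|f\|_X=\|(2^{j/4}f^{\star\star}(2^j))_j\|_G$, where $f^{\star\star}=\mathscr Hf^\star$. For $f=\sum a_i2^{-i/4}\chi_{\Delta_i}$ we have
$$|a_j|\le2^{j/4}f^{\star\star}(2^j)\le\sum_i2^{-|i-j|/4}|a_i|.$$
The shift estimate shows that $E=G$, that $\varphi_j\approx2^{j/4}$, and that both Boyd indices equal $4$.

**Step 2. Property (F).** Take $a\ge0$ as in (4.4), with all $\nu_j>0$. Define $u$, $A_r$ and $\rho_r$ as in Theorem 4.1. Put
$$\mu'_m(k)=\delta_m+\mu_m(k)+\mu_m(k+1)+\sum_{q_m(r)=k}\rho_r,$$
$$x=2^{-r/4}\rho_r^{\theta_r}\prod_m\mu'_m(q_m(r))^{\varepsilon_m}\quad\text{on }A_r.$$
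Then $x>0$ and $\|x\|_X\le C$.

Let $g\ge0$ and $\|g\|_X\le1$. We have
$$b_r:=2^{r/4}\Big(2^{-r}\int_{A_r}g^2\Big)^{1/2}\le\sum_{i\le r+1}2^{(i-r)/4}\,2^{i/4}g^\star(2^i).$$
So $\|b\|_G\le C$, say $b_r\le C\eta_r^{\theta_r}\prod_m\lambda_m(q_m(r))^{\varepsilon_m}$ as in (4.4). On $A_r$ write $2^{r/4}g=b_rw$ with $\int_{A_r}w^2\le2^r$, and set
$$\kappa_0=(1+w^2)\frac{\eta_r}{\rho_r},\qquad\kappa_m=\frac{\lambda_m(q_m(r))}{\mu'_m(q_m(r))},\qquad\kappa=1+\kappa_0+\sum_{m\ge1}\varepsilon_m\kappa_m.$$
By (4.1), $\int u\kappa\le C$. Since $\theta_r\ge\frac12$, we also have $g/x\le C\kappa^{\theta_r}\prod_{m\ge1}\kappa_m^{\varepsilon_m}$.

Put $\lambda'_m(k)=\lambda_m(k)+\lambda_m(k-1)+\mu_m(k)$. Consider $A_r\cap\Delta_j$ with $a_j>0$, and let $\sigma=\theta_j-\theta_r\ge0$. The indices $m$ fall into three groups.

- If $\delta_m\ge\sigma$, then $q_m(j)-q_m(r)\in\{0,1\}$. Hence $\kappa_m\le\lambda'_m(q_m(j))/\mu_m(q_m(j))$.
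- For the indices with $\varepsilon_m\le\sigma/2$, use $\kappa_m\le\kappa/\varepsilon_m$. Together they contribute at most $C\kappa^\sigma$.
- At most two indices remain. For each of them, $\kappa_m^{\varepsilon_m}\le\delta_m^{-\varepsilon_m}=2$.

Since $\lambda'_m\ge\mu_m$ for every $m$, Jensen's inequality yields
$$a_j\int u_j\frac gx\le C\Big(\int_{\Delta_j}u\kappa\Big)^{\theta_j}\prod_m\lambda'_m(q_m(j))^{\varepsilon_m}.$$
The right-hand side has bounded norm in $G$. This proves (F).

**Step 3. The lower bound.** Put $N=N_l$. Arrange $R_l$ in an $N\times N$ array with $\theta$ constant on columns, and let $a_j=N^{-\theta_j}$. Each column of $a$ has norm at most one in $G$: take $\nu$ uniform on it, and let the $\mu_m$ be point masses.

Suppose that a row has norm $\Lambda$. Apply (4.4) to the row divided by $\Lambda$, take logarithms and average over the row. The average of $\theta_j\log(N\nu_j)$ is at most $1$. For $l<m\le2l$, the row is equidistributed among $\delta_l/\delta_m\ge\varepsilon_m/\delta_m$ values of $q_m$. By concavity, the average of $\log\mu_m(q_m(j))$ is at most $-\log(\varepsilon_m/\delta_m)$. The other factors are at most one, so
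$$\Lambda\ge e^{-1}\prod_{l<m\le2l}2\varepsilon_m^{\varepsilon_m}\ge e^{-1}(3/2)^l.$$

Now take a Musielak–Orlicz norm as in the statement, with $n\ge N$. Absorbing a constant into $d$, we may compare it with $\|\cdot\|_G$. Each column of $a/d$ has modular at most one. Modulars are additive, so some row of $a/d$ also has modular at most one. Hence $d^2\ge e^{-1}(3/2)^l$. Since $\log^*N_l=2l+O(1)$ and $(3/2)^{1/4}>1.1$, the proof is complete. ∎

## 5. The general factorization problem

### 5.1. The best constant

Now let $X$ and $Y$ be arbitrary Banach ideal spaces with the Fatou property and full support on a $\sigma$-finite measure space $\Omega$. Denote their unit balls by $B_X$ and $B_Y$. Let $\mathfrak f(X,Y)$ be the infimum of all $C$ such that each $y\in B_Y$ equals $xz$ with $x\in B_X$ and $\|z\|_{M(X,Y)}\le C$. Thus (1.1) means that $\mathfrak f(X,Y)<\infty$.

Fix sets $\Omega_k\uparrow\Omega$ whose indicators belong to $X$, $Y$, $X^\times$ and $Y^\times$. Let $\mathcal P$ be the set of non-negative simple functions supported in some $\Omega_k$. The **entropy** of $u\in\mathcal P$ is the finite number
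$$\Phi_X(u)=\sup_{x\in B_X}\int u\log|x|.$$
It is positively homogeneous and subadditive. For a finite family $\mathbf u=(u_i)$ in $\mathcal P$ with sum $u$, put
$$\Gamma_X(\mathbf u)=\sum_i\Phi_X(u_i)-\Phi_X(u)\ge0.$$

**Theorem 5.1 (Factorization criterion).** *We have*
$$\log\mathfrak f(X,Y)=\sup\Big\{\Gamma_X(\mathbf u)-\Gamma_Y(\mathbf u):\ \int u=1\Big\}.$$

*Proof.* Denote the supremum by $\gamma$. Let $C>\mathfrak f(X,Y)$, and fix $\mathbf u$. Take $y\in B_Y$ and $g_i\in B_X$ for which $\int u\log|y|$ and $\int u_i\log|g_i|$ are finite. Factorize $y=xz$. Since $\|zg_i\|_Y\le C$,
$$\int u\log|y|-\Phi_X(u)+\sum_i\int u_i\log|g_i|\le\sum_i\int u_i\log|zg_i|\le\sum_i\Phi_Y(u_i)+\log C.\tag{5.1}$$
Taking suprema over $y$ and the $g_i$ gives $\gamma\le\log C$.

Conversely, let $\gamma<\gamma'<\infty$ and $y\in B_Y$. At an arbitrarily small cost, we may assume that $y$ is positive and bounded away from zero on each $\Omega_k$. For a probability density $v\in\mathcal P$, put
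$$F_v(x)=\int v\log(y/x)+\Phi_X(v)-\Phi_Y(v).$$
The sets $\{0\le x\in B_X:F_v(x)\le\gamma'\}$ are convex. They are closed under local convergence in measure, because the functions $\log^+x$, $x\in B_X$, are uniformly integrable with respect to $v$.

Finitely many of these sets always intersect. Otherwise, finite-dimensional separation gives a convex combination with $\sum\lambda_iF_{v_i}(x)\ge\gamma'$ for all $0\le x\in B_X$ at which the $F_{v_i}$ are finite. Take the infimum over $x$, with $u_i=\lambda_iv_i$. Since $\int u\log y\le\Phi_Y(u)$, we get $\Gamma_X(\mathbf u)-\Gamma_Y(\mathbf u)\ge\gamma'$, which is impossible.

By the Bukhvalov–Lozanovskiĭ theorem [BL77], in a space with the Fatou property, bounded convex sets that are closed in measure and have the finite intersection property have a common point. Let $x$ be such a point, and put $z=y/x$.

Take non-negative $g\in B_X$ and $h\in B_{Y^\times}$, and a non-zero $s\in\mathcal P$ with $s\le zgh$. Put $v=s/\int s$. By Jensen's inequality, $\Phi_Y(v)+\int v\log(h/v)\le0$. Hence
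$$\log\int s\le\int v\log\frac{zgh}v\le F_v(x)\le\gamma'.$$
Thus $\int zgh\le e^{\gamma'}$, that is, $\|z\|_{M(X,Y)}\le e^{\gamma'}$. ∎

### 5.2. Testing on disjoint functions

Let $\mathfrak d(X,Y)$ be the infimum of all $C$ with the following property. For every $y\in B_Y$ and every finite disjoint family $(g_i)$ in $B_X$, there is a factorization $y=xz$ with $x\in B_X$ and $\|zg_i\|_Y\le C$ for all $i$. The factorization may depend on the family, so $\mathfrak d\le\mathfrak f$.

The next result extends to arbitrary pairs the principle that a lower $p$-estimate implies $q$-concavity for $q>p$ [LT, II, Theorem 1.f.7].

**Theorem 5.2 (Disjoint test).** *For $0<\varepsilon<1$, the Calderón products satisfy*
$$\mathfrak f\big(X^{1-\varepsilon}L_\infty^\varepsilon,\ Y^{1-\varepsilon}L_1^\varepsilon\big)\le\frac{24}\varepsilon\,\mathfrak d(X,Y).$$
*If $\Omega$ consists of $n$ atoms, then $\mathfrak f(X,Y)\le16(1+\log_2n)\,\mathfrak d(X,Y)$. The order $\log n$ is optimal.*

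*Proof.* If $\mathbf u$ is disjoint, the $g_i$ in (5.1) can be taken disjoint. Therefore
$$\Gamma_X(\mathbf u)-\Gamma_Y(\mathbf u)\le\log\mathfrak d(X,Y)\quad\text{for disjoint }\mathbf u\text{ with }\int u=1.\tag{5.2}$$
Lozanovskiĭ's theorem gives $\Phi_Y+\Phi_{Y^\times}=\Phi_{L_1}$, so $\Gamma_Y\le\Gamma_{L_1}$. Also $\Phi_{L_1}(v)=\int v\log(v/\int v)$.

Now let $\mathbf u$ be arbitrary, with $\int u=1$. Define random variables $T$ and $V$ by $\mathbb P(T=A,V=i)=\int_Au_i$, where $A$ runs over the atoms of the finite algebra generated by the $u_i$. Then $J:=\Gamma_{L_1}(\mathbf u)$ is the mutual information $\mathbf I(T;V)$.

The strong functional representation lemma [LEG18, Theorem 1] provides $Z$, independent of $T$, such that $V$ is a function of $(T,Z)$ and, in natural logarithms,
$$\mathbf I(T;Z\mid V)\le\log\big(16(1+J/\log2)\big).$$
We may take $Z$ finite-valued, by retaining only the map from values of $T$ to values of $V$ which it determines.

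Thus there are partitions $(A_{i,\zeta})_i$ of $\operatorname{supp}u$ such that the functions $u_{i,\zeta}=\mathbb P(Z=\zeta)\,u\chi_{A_{i,\zeta}}$ satisfy $\sum_\zeta u_{i,\zeta}=u_i$. For $S=X$ and for $S=Y$,
$$\sum_\zeta\mathbb P(Z=\zeta)\,\Gamma_S\big((u\chi_{A_{i,\zeta}})_i\big)=\Gamma_S(\mathbf u)+\sum_i\Gamma_S\big((u_{i,\zeta})_\zeta\big).$$
The last sum lies between $0$ and its value for $L_1$, which is $\mathbf I(T;Z\mid V)$. By (5.2),
$$\Gamma_X(\mathbf u)-\Gamma_Y(\mathbf u)\le\log\big(16\,\mathfrak d(X,Y)(1+J/\log2)\big).$$

On $n$ atoms we have $J\le\log n$, and Theorem 5.1 gives the second estimate. Entropy is affine under Calderón products and $\Gamma_{L_\infty}=0$. So the difference relevant to the first estimate is $(1-\varepsilon)(\Gamma_X-\Gamma_Y)(\mathbf u)-\varepsilon J$. It remains to note that $16(1+J/\log2)e^{-\varepsilon J}\le24/\varepsilon$.

For optimality, take $X=\ell^n_{2,\infty}$ and $Y=\ell^n_{2,1}$. Given $y$ and disjoint $g_i$ with supports $A_i$, put
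$$x=\sum_i\|y\chi_{A_i}\|_Y|g_i|+|y|\chi_{\Omega\setminus\bigcup A_i}.$$
The upper $2$-estimate in $X$ and the lower $2$-estimate in $Y$ give $\|x\|_X\le C$. Also $\|g_iy/x\|_Y\le1$, with $0/0=0$. Hence $\mathfrak d(X,Y)\le C$.

On the other hand, the constant vector $n^{-1/2}$ has bounded norm in $Y$. If it equals $xz$ with $x\in B_X$, then $|z|\ge c$ on at least half of the coordinates. Testing $z$ there on $(k^{-1/2})_k$ gives $\|z\|_{M(X,Y)}\ge c\log n$. ∎

## 6. Open ends

### 6.1. An exact geometric criterion

Theorem 5.1, with $Y=\mathscr CX$, is a necessary and sufficient condition for (1.2) in every r.i. space. The description by (L1) and (L2) is exact only when $E$ is a Musielak–Orlicz space, and Theorem 4.5 shows that this restriction cannot be dropped. We do not know whether the conclusion of Lemma 3.1 alone implies (F).

### 6.2. Sequence spaces

Section 5 includes atomic measures, but the splitting in Lemma 3.1 requires a non-atomic one. Does Theorem 3.5 hold for r.i. sequence spaces?
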